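\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\on}{\operatorname}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\gf}{\mathfrak g}
\newcommand{\tf}{\mathfrak t}
\newcommand{\af}{\mathfrak a}
\newcommand{\bof}{\mathfrak b}
\newcommand{\uf}{\mathfrak u}
\newcommand{\greg}{\gf_{reg}}
\newcommand{\tgreg}{\widetilde\gf_{reg}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\GNb}{\overline{G/N}}
\newcommand{\GTb}{\overline{G/T}}
\newcommand{\tX}{{\widetilde X}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\tM}{{\widetilde M}}
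\newcommand{\Ad}{\on{Ad}}
\newcommand{\ad}{\on{ad}}
\newcommand{\Fr}{\on{Fr}}
\newcommand{\Isom}{\on{Isom}}
\newcommand{\Higgs}{\on{Higgs}}
\newcommand{\Lcan}{\Lambda_{can}}
\newcommand{\ca}{\check\alpha}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The gerbe of Higgs bundles by way of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We give a short proof of the theorem of Donagi and Gaitsgory
\cite[Theorem 6.4]{DG} that classifies Higgs bundles with a prescribed
cameral cover. It applies to every connected reductive group $G$ over $\CC$,
every $\CC$-scheme $X$, and every cameral cover of $X$, however ramified.
The fact that these Higgs bundles form a gerbe \cite[Theorem 4.4]{DG} and the
description of the regular centralizers \cite[Theorem 11.6]{DG} are not
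used. They come out as consequences.

\subsection{Abelianization}
A Higgs bundle is a $G$-bundle on $X$ with a family of regular centralizers
in its adjoint bundle. The Borel subalgebras containing these centralizers
form its cameral cover $\tX\to X$. The theorem says that, once $\tX$ is
fixed, Higgs bundles are equivalent to \emph{triples} $(\cL,\gamma,\beta)$.
Here $\cL$ is a bundle on $\tX$ for the maximal torus $T$, $\gamma$ is an
action of the normalizer $N$ on $\cL$ twisted by the ramification, and
$\beta$ is a datum along the ramification loci, which we call walls.
Section \ref{main} has the definition. One point of the definition in
\cite{DG} needs care when $G$ has a non-primitive coroot; see
\ref{conventions}.

\subsection{Outline of the proof}
We construct the inverse functor. Trivializing a $G$-bundle exhibits a Higgs
structure on it as a pull-back of the universal one, which lives on the
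variety $\GNb$ of regular centralizers. Accordingly, we call a \emph{frame}
of a triple an identification of it with a pull-back of the universal
triple, and we show that the frames form a $G$-bundle. There are three steps.

\begin{itemize}
\item The universal triple is read off from one product of $2\times2$
matrices (Section \ref{universal}). Near a general point of a simple wall,
an element of $G$ that diagonalizes the centralizer has the form
$g\exp(qf)$, where $f$ is a root vector, $g$ has no pole, and the function
$q$ has a simple pole. The datum $\beta$ is the polar part of $q$.

\item The frames of any triple form a smooth scheme surjecting onto $X$
(Section \ref{smooth}). This reduces the theorem to a statement about one
smooth scheme, the scheme of frames of the universal triple.

\item On that scheme, an isomorphism of triples gives an isomorphism of
$G$-bundles away from the walls. Near a wall it equals
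$g_2\exp((q_2-q_1)f)g_1^{-1}$. The poles cancel because $\beta$ is
preserved, and Hartogs' theorem finishes the proof (Section \ref{final}).
\end{itemize}

Beyond the elementary structure theory of $G$, the only Lie-theoretic input
is the classical statement \ref{kostant}, which is already needed to attach
a cameral cover to a Higgs bundle.

\subsection{Some history}
Abelianization for general $G$ over a curve goes back to Faltings \cite{F},
Donagi \cite{D} and Scognamillo \cite{Sc}. The proof in \cite{DG} shows that
both sides of the theorem are gerbes with the same band. It has four main
ingredients: the computation of the group scheme of regular centralizers
(Theorem 11.6 there), a conjugacy theorem (Theorem 11.8), the computation
of the poles of $\gamma$ (Theorem 7.3), and the local triviality of
equivariant $T$-bundles (\S16). The first is related to work of Knop
\cite{Kn}, and Ng\^o \cite[\S2.4]{N} has a shorter proof of it, by extension
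across codimension two and inspection of the groups of semisimple rank one.
Chen and Zhu \cite[\S3]{CZ} give another treatment of the fourth. These
improvements concern individual ingredients and leave the plan unchanged.

Here the pole cancellation replaces the first two ingredients together, and
the matrix product replaces the third. We make no reduction to Levi
subgroups or isogenous groups, and we do not distinguish cases according
to $G$. We need neither the smoothness of the centralizer group scheme, nor
the connectedness of regular centralizers in adjoint groups, nor the
conjugacy of regular elements with equal invariants.

Several ideas are borrowed. The universal $T$-bundle and its rational
$N$-action are those of \cite[\S7]{DG}. The averaging in Lemma \ref{isom}
is the argument of \cite[\S16]{DG}, which we need only over a field. The
normal form in Lemma \ref{local}(c), and its use in computing the twist,
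appear for smooth cameral curves in \cite[\S3]{Sc}. Extension across
codimension two is used in this subject in \cite{DG} and \cite{N}. Formula
\eqref{matrix} is a form of the quasi-classical Gelfand--Graev reflection
\cite{GK}. Gannon and Ginzburg \cite{GG} have a result similar in spirit to
Proposition \ref{propC}: when $[G,G]$ is simply connected, they describe
maps from suitable flat test schemes to the Whittaker cotangent bundle of
$G$ by equivariant maps out of cameral covers. What we add is the
construction of the inverse by frames, and the description of $\beta$ as a
polar part, which makes that construction work.

\subsection{Notation}
Let $r$ be the rank of $G$ and $W=N/T$. Fix positive roots, with simple
roots $\alpha_i$ and simple reflections $s_i$ for $i\in I$. Let $B=TU$ be
the Borel subgroup whose roots are the \emph{negative} ones. Gothic letters
denote Lie algebras. The letter $n$ denotes an element of $N(\CC)$, and $w$
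its image in $W$.

A nonzero vector $e\in\gf_{\alpha_i}$ determines a homomorphism
$\varphi_e:SL_2\to G$ which is $\ca_i$ on the diagonal torus and whose
differential sends $\smat0100$ to $e$. Put
\[
f_e=d\varphi_e\smat0010,\qquad n_e=\varphi_e\smat0{-1}10 .
\]
Then $f_{ze}=z^{-1}f_e$ and $n_{ze}=\ca_i(z)n_e$ for $z\in\CC^\times$.

Groups act on principal bundles on the right. A section $\ell$ of a
$T$-bundle $\cL$ gives a generator $\alpha(\ell)$ of the associated line
bundle $\alpha(\cL)$, with $\alpha(\ell\tau)=\alpha(\tau)\alpha(\ell)$.
Likewise, a generator $b$ of a line bundle $R$ gives a section $\ca(b)$ of
the $T$-bundle $\ca(R)$. Sheaves and stacks are taken on the big \'etale
site.

\part{Statement of the results}

\section{Regular centralizers and cameral covers}

\subsection{}\label{kostant}
Let $\greg$ be the open set of $x\in\gf$ with $\dim\ker\ad x=r$, and let
\[
\tgreg=\{(x,gB)\in\greg\times G/B\ :\ \Ad_g^{-1}x\in\bof\}.
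\]
This is open in a vector bundle over $G/B$, so it is smooth and irreducible.
The map $\tgreg\to\tf$ given by $\Ad_g^{-1}x\bmod\uf$ is smooth. We use the
following results of Chevalley and Kostant \cite{Ko} (see also \cite{R}).

\smallskip
\emph{The map $\tf\to\tf/W$ is finite and flat. The Chevalley map
$\greg\to\tf/W$ is smooth and surjective. The natural map
$\tgreg\to\greg\times_{\tf/W}\tf$ is an isomorphism.}

\subsection{}
Let $\on{Ab}^r$ be the closed subscheme of the Grassmannian of $r$-planes in
$\gf$ that classifies abelian subalgebras. We let $W$ act on $G/T$ by
$w\cdot kT=kn^{-1}T$.

\begin{prop}\label{structure}
{\rm(a)} The map $x\mapsto\ker\ad x$ is a smooth morphism
$\greg\to\on{Ab}^r$. Its image $\GNb$ is open, smooth and irreducible, and
$\greg\to\GNb$ has sections Zariski locally.

{\rm(b)} The closed subscheme
$\GTb=\{(\af,gB):\af\subset\Ad_g\bof\}$ of $\GNb\times G/B$ is smooth and
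irreducible. It contains $G/T$ as an open subset, via
$kT\mapsto(\Ad_k\tf,kB)$. The action of $W$ extends to $\GTb$, and there is
a $W$-equivariant isomorphism
$\greg\times_{\GNb}\GTb\simeq\greg\times_{\tf/W}\tf$ over $\greg$.

{\rm(c)} The fixed schemes $D^\alpha\subset\GTb$ of the reflections
$s_\alpha$ are smooth divisors. Distinct ones meet in codimension at least
two, and the complement of their union is $G/T$.
\end{prop}

The proof is in Section \ref{pfstructure}.

\subsection{}
A \emph{cameral cover} of $X$ is a finite flat map $p:\tX\to X$, with an
action of $W$ over $X$, that is \'etale locally a pull-back of
$\tf\to\tf/W$. We write $\tS$ for its pull-back along $S\to X$. Since
$(p_*\cO_{\tX})^W=\cO_X$, a $W$-equivariant map $t:\tX\to\tf$ induces a map
$X\to\tf/W$. We call $t$ a \emph{coordinate} if
$\tX\to X\times_{\tf/W}\tf$ is an isomorphism. By Proposition
\ref{structure}, $\GTb\to\GNb$ is a $G$-equivariant cameral cover, and each
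local section $x$ of $\greg\to\GNb$ gives a coordinate on it, namely
$t=\Ad_g^{-1}x\bmod\uf$.

A \emph{Higgs bundle} on $X$ is a $G$-bundle $E$ with a $G$-equivariant map
$\sigma:E\to\GNb$. If $E$ is trivialized, this is just a map
$\sigma:X\to\GNb$, and an isomorphism from $\sigma_1$ to $\sigma_2$ is a map
$h:X\to G$ with $h\sigma_1=\sigma_2$. Pulling $\GTb$ back to $E$ and
descending to $X$ gives the cameral cover of $(E,\sigma)$. For a fixed
$\tX$, let $\Higgs_{\tX}$ be the stack that assigns to $S\to X$ the groupoid
of Higgs bundles on $S$ whose cameral cover is identified with $\tS$.

\section{Ramification}

\subsection{}
The \emph{wall} $D^\alpha_X\subset\tX$ is the fixed scheme of $s_\alpha$.
Let $\cO^\pm\subset p_*\cO_{\tX}$ be the eigensheaves of $s_\alpha$. If $t$
is a coordinate, then $\cO^-$ is free over $\cO^+$ with basis $\alpha(t)$,
and $D^\alpha_X$ is the zero scheme of $\alpha(t)$. Hence
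$\cO_{\tX}\otimes_{\cO^+}\cO^-$ is a line bundle on $\tX$. Its dual
$R^\alpha$ has a canonical section $1$ with zero scheme $D^\alpha_X$. These
objects commute with base change, and $R^\alpha=\cO(D^\alpha_X)$ whenever
the wall is a Cartier divisor. We have $R^{-\alpha}=R^\alpha$ and
$w^*R^\alpha=R^{w^{-1}\alpha}$, compatibly with the sections $1$.

\subsection{}
For a $T$-bundle $\cL$, the symbol $w^*\cL$ denotes the pull-back under $w$,
with $\tau\in T$ acting through $w(\tau)$. Put
\[
\Phi_w=\{\alpha>0:w\alpha<0\},\qquad
\cR^w=\bigotimes_{\alpha\in\Phi_w}\ca(R^\alpha).
\]
Away from the walls of $\Phi_w$, the bundle $\cR^w$ has a canonical section,
again written $1$. Cancelling the factors that belong to opposite roots
gives an isomorphism $\cR^{w_1w_2}\simeq w_2^*\cR^{w_1}\otimes\cR^{w_2}$
that respects these sections. We treat it as an identification.

\subsection{}\label{kappa}
Suppose $w\alpha_i=\alpha_j$. Then $\alpha_i\notin\Phi_w$, and $s_i$
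permutes $\Phi_w$ because $ws_i=s_jw$. On $D^{\alpha_i}_X$ we have
$R^{s_i\alpha}=s_i^*R^\alpha=R^\alpha$, while
$\langle\alpha_i,s_i\ca\rangle=-\langle\alpha_i,\ca\rangle$. So the factors
of $\alpha_i(\cR^w)|_{D^{\alpha_i}_X}$ are trivial or cancel in pairs, and
this line bundle is trivialized. For a section $\rho$ of $\cR^w$ on
$D^{\alpha_i}_X$, let $\kappa(\rho)$ be the unit corresponding to
$\alpha_i(\rho)$. Away from the other walls we have $\kappa(1)=1$. This
property and compatibility with base change characterize the
trivialization, so it is the one in \cite[Proposition 5.5]{DG}.

\section{The main result}\label{main}

\begin{defn}\label{triple}
A \emph{triple} $\Lambda=(\cL,\gamma,\beta)$ on $\tX$ consists of:
\begin{itemize}
\item a $T$-bundle $\cL$ on $\tX$;
\item isomorphisms $\gamma(n):w^*\cL\otimes\cR^w\to\cL$ for $n\in N$, such
that $\gamma(\tau)$ is the action of $\tau$ for $\tau\in T$, and
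$\gamma(n_1n_2)=\gamma(n_2)\circ(w_2^*\gamma(n_1)\otimes\on{id})$;
\item isomorphisms
$\beta_e:\alpha_i(\cL)|_{D^{\alpha_i}_X}\to R^{\alpha_i}|_{D^{\alpha_i}_X}$
for $i\in I$ and $0\ne e\in\gf_{\alpha_i}$.
\end{itemize}
We abbreviate $\beta_e(\alpha_i(\ell))$ to $\beta_e(\ell)$. The following
identities must hold on $D^{\alpha_i}_X$, for all local sections $\ell$ of
$\cL$ and $\rho$ of $\cR^w$.
\begin{enumerate}
\item $\beta_{ze}=z\beta_e$ for $z\in\CC^\times$.
\item $\gamma(n_e)\big(s_i^*\ell\otimes\ca_i(\beta_e(\ell))\big)=\ell$.
\item If $w\alpha_i=\alpha_j$ and $e'=\Ad_ne$, then
$\beta_e\big(\gamma(n)(w^*\ell\otimes\rho)\big)=\kappa(\rho)\,w^*\beta_{e'}(\ell)$.
\end{enumerate}
An isomorphism of triples is an isomorphism of $T$-bundles that respects
$\gamma$ and $\beta$. Triples on the covers $\tS$ form a stack
$\Higgs'_{\tX}$.
\end{defn}

\subsection{Conventions}\label{conventions}
This is the definition of \cite[\S6.2]{DG}, written out on sections. There
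$\beta$ is indexed by the elements $n_e$ instead of the vectors $e$. If
$\ca_i$ is injective, $e\mapsto n_e$ is injective and nothing changes.
Otherwise $n_{-e}=n_e$, and a literal reading of (1) would force
$\beta=-\beta$. The elements $n_e$ must then be taken in the simply
connected cover of $[G,G]$, which is the same as indexing by $e$. This is
what the construction in \cite[\S7]{DG} produces.

Our choice of $B$ makes $\lambda(G/U)$ globally generated for dominant
$\lambda$, which agrees with the sign in \cite[\S15]{DG}. The choice does
not affect the statement below. Indeed, the $W$-covers $\GTb$ obtained from
$B$ and from its opposite are isomorphic, by the extension of the identity
map of $G/T$.

\begin{thm}[Donagi--Gaitsgory]\label{second}
For every cameral cover $\tX\to X$, the stacks $\Higgs_{\tX}$ and
$\Higgs'_{\tX}$ are naturally equivalent.
\end{thm}

Let $T_{\tX}(S)$ be the group of $W$-equivariant maps $\tau:\tS\to T$ such
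that $\alpha(\tau)=1$ on $D^\alpha_S$ for every root $\alpha$.

\begin{cor}\label{first}
{\rm(a)} $\Higgs_{\tX}$ is a gerbe over the stack of $T_{\tX}$-torsors.

{\rm(b)} The centralizer in $G$ of the universal family of subalgebras over
$\GNb$ is smooth over $\GNb$ and represents $T_{\GTb}$.
\end{cor}

\subsection{Frames}
The theorem follows from three propositions, proved in Sections
\ref{universal}, \ref{smooth} and \ref{final} respectively.

\begin{prop}\label{propA}
The pull-back of $G/U\to G/B$ to $\GTb$ is part of a canonical
$G$-equivariant triple $\Lcan$.
\end{prop}

Pull-back of $\Lcan$ and descent define a functor
$\Upsilon:\Higgs_{\tX}\to\Higgs'_{\tX}$, compatible with base change and
with isomorphisms of covers. This will be the equivalence.

A \emph{frame} of a triple $\Lambda$ over $S\to X$ consists of a map
$\sigma:S\to\GNb$, an isomorphism of cameral covers
$\nu:\tS\to\sigma^*\GTb$, and an isomorphism $\psi$ between the resulting
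pull-backs of $\Lambda$ and $\Lcan$ to $\tS$. Let $\Fr(\Lambda)(S)$ be the
set of frames.

\begin{prop}\label{propB}
$\Fr(\Lambda)$ is represented by a scheme that is smooth, separated and
surjective over $X$.
\end{prop}

Since $\Lcan$ is equivariant, a pair $(h,\af)\in G\times\GNb$ gives a frame
of $\Lcan$ over $\af$: take $\sigma=h\af$, and let $\nu$ and $\psi$ be the
action of $h$.

\begin{prop}\label{propC}
The resulting map $\iota:G\times\GNb\to\Fr(\Lcan)$ is an isomorphism.
\end{prop}

\part{Proofs}

\section{Proof of Proposition \ref{structure}}\label{pfstructure}

\subsection{}
On the reduced scheme $\greg$ the map $\ad x$ has constant rank. Its kernel
is therefore a subbundle of rank $r$ whose formation commutes with base
change. The kernel is abelian, since it is so on the dense set of regular
semisimple elements. Over any base, an abelian subbundle of rank $r$ that
contains a section $x$ of $\greg$ lies in $\ker\ad x$, and so equals it.
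Thus $x\mapsto(\ker\ad x,x)$ identifies $\greg$ with an open subscheme of
the tautological vector bundle over $\on{Ab}^r$. This proves (a).

\subsection{}
The product $\greg\times_{\GNb}\GTb$ is a closed subscheme of the variety
$\tgreg$. It contains all points with $x$ regular semisimple, so it equals
$\tgreg$. Hence $\tgreg\to\GTb$ is smooth and surjective, and $\GTb$ is
smooth and irreducible. The part of $\GTb$ over the open set $G/N$ of Cartan
subalgebras is $G/T$. By \ref{kostant}, each local section of
$\greg\to\GNb$ gives a local action of $W$ on $\GTb$, and over $G/N$ this is
the given action. By density these actions glue, commute with $G$, and make
$\tgreg\to\GTb$ equivariant. This proves (b). Part (c) can be checked on
$\tgreg$, where the walls are the preimages of the root hyperplanes under
the smooth map to $\tf$. \qed

\section{The universal triple}\label{universal}

\subsection{}
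Let $\cL$ be the pull-back of $G/U\to G/B$ to $\GTb$. Over $G/T$ it is the
bundle $G\to G/T$. So a section $\ell$ of $\cL$ over an open set $V$ is
represented over $V\cap G/T$ by a unique map $k=k(\ell)$ to $G$ with
$k(y)T=y$. Over $G/T$ we define $\gamma$ by
\begin{equation}\label{gamma}
k\big(\gamma(n)(w^*\ell\otimes1)\big)=(w^*k(\ell))\cdot n .
\end{equation}
The two rules for $\gamma$ in Definition \ref{triple} clearly hold there.

Fix $i$ and $e$, and put $f=f_e$. Let $U_i\subset U$ be the product of the
negative root subgroups other than that of $-\alpha_i$. It is normalized by
$T$ and by $\varphi_e(SL_2)$, and $U=\exp(\CC f)\,U_i$. After shrinking $V$,
lift $\ell$ to a morphism $g:V\to G$. Choose also a section $x$ of
$\greg\to\GNb$ near the image of $V$, and let $t$ be the associated
coordinate. Define functions $a$ and $c$ by
\[
a=\alpha_i(t),\qquad \Ad_g^{-1}x\equiv t+cf\pmod{\uf_i}.
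\]
Thus $a$ is an equation of $D^{\alpha_i}$, and $s_i^*a=-a$.

\begin{lem}\label{local}
{\rm(a)} The functions $a$ and $c$ have no common zero.

{\rm(b)} We have $k(\ell)=g\exp(qf)\,u$, where $q=c/a$ and $u$ takes values
in $U_i$.

{\rm(c)} Near a point that lies on no wall other than $D^{\alpha_i}$, the
lift $g$ can be chosen so that $u=1$.
\end{lem}

\begin{proof}
(a) At a common zero, $\Ad_g^{-1}x$ lies in $\ker\alpha_i\oplus\uf_i$. This
subspace of $\bof$ is stable under $\varphi_e(SL_2)$. So $x$ lies in
infinitely many Borel subalgebras, contrary to \ref{kostant}.

(b) Since $g^{-1}k$ takes values in $U$, we can write $k=g\exp(qf)u$ for
unique $q$ and $u$. We have $\Ad_k^{-1}x=t$. Hence
$\Ad_g^{-1}x=\Ad_{\exp(qf)}\Ad_ut\equiv t+qaf$ modulo $\uf_i$.

(c) Near such a point $\alpha(t)$ is invertible for each positive root
$\alpha\ne\alpha_i$. For $v$ with values in $\gf_{-\alpha}$, replacing $g$
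by $g\exp(v)$ changes $\Ad_g^{-1}x$ by $-\alpha(t)v$ plus terms in root
spaces $\gf_{-\alpha'}$ with $\alpha'$ of greater height. Removing
components in order of height, we reach
$\Ad_g^{-1}x=t+cf=\Ad_{\exp(qf)}t$. Then $\Ad_ut=t$ over $G/T$, so $u=1$.
\end{proof}

\subsection{The datum $\beta$}
By the lemma, $q$ is a section of $R^{\alpha_i}=\cO(D^{\alpha_i})$ that
generates it along the wall. Define $\beta_e(\ell)$ to be its polar part:
\[
\beta_e(\ell)=q|_{D^{\alpha_i}}\in R^{\alpha_i}|_{D^{\alpha_i}}.
\]
The function $q$ is determined by $g^{-1}k$, so it does not depend on $x$.
Changing the lift $g$ adds to $q$ a function without poles. Replacing
$\ell$ and $g$ by $\ell\tau$ and $g\tau$ multiplies $q$ by
$\alpha_i(\tau)$, because
\begin{equation}\label{torus}
\exp(qf)\,\tau=\tau\exp(\alpha_i(\tau)qf).
\end{equation}
So $\beta_e$ is a well-defined isomorphism. Replacing $e$ by $ze$ multiplies
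$q$ by $z$, which is condition (1).

\subsection{The extension of $\gamma$}
Consider the section $s_i^*\ell\otimes\ca_i(1/a)$ of
$s_i^*\cL\otimes\cR^{s_i}$ over $s_iV$. Let $y\in V\cap G/T$. By
\eqref{gamma}, the image of this section under $\gamma(n_e)$ has the
following value at $s_iy$, where all functions are evaluated at $y$:
\begin{equation}\label{matrix}
\begin{split}
k\,n_e\,\ca_i(-1/a)\,U
&=g\,\varphi_e\!\left(
\begin{pmatrix}1&0\\c/a&1\end{pmatrix}
\begin{pmatrix}0&a\\-1/a&0\end{pmatrix}\right)U\\
&=g\,\varphi_e\!\begin{pmatrix}0&a\\-1/a&c\end{pmatrix}U .
\end{split}
\end{equation}
The map $SL_2\to G/U$ induced by $\varphi_e$ factors through the map
$SL_2\to\mathbb A^2\setminus\{0\}$ that takes the second column. By Lemma
\ref{local}(a), the column $(a,c)$ is a morphism from all of $V$ to
$\mathbb A^2\setminus\{0\}$. So $\gamma(n_e)$ extends to a morphism of
$T$-bundles over $\GTb$, which is necessarily an isomorphism.

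The group $N$ is generated by $T$ and the $n_e$. Hence every $\gamma(n)$
extends, and the rules for $\gamma$ persist by density.

On $D^{\alpha_i}$ the column is $(0,c)$, which is the second column of
$\on{diag}(1/c,c)$. There \eqref{matrix} becomes $\ell\cdot\ca_i(1/c)$. Thus
$\gamma(n_e)(s_i^*\ell\otimes\ca_i(c/a))=\ell$ on the wall, which is
condition (2).

\subsection{Condition (3)}
The wall $D^{\alpha_i}$ is reduced, so it suffices to work near a point $y$
of it that lies on no other wall. There we may take $\rho=1$. Near $wy$,
Lemma \ref{local}(c) gives $k(\ell)=g\exp(qf_{e'})$, and $f_{e'}=\Ad_nf_e$.
By \eqref{gamma},
\[
k\big(\gamma(n)(w^*\ell\otimes1)\big)=(w^*g)\,n\cdot\exp\big((w^*q)f_e\big).
\]
The map $(w^*g)n$ has no pole, so it is a lift of the section
$\gamma(n)(w^*\ell\otimes1)$. Hence the value of $\beta_e$ on this section
is the polar part of $w^*q$, as required.

Left translation of $g$ and $k$ by an element of $G$ changes neither $q$ nor
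the formula \eqref{gamma}. So the triple is $G$-equivariant, and Proposition
\ref{propA} is proved. \qed

\section{Proof of Proposition \ref{propB}}\label{smooth}

We first choose $(\sigma,\nu)$ and then $\psi$. The proposition follows from
Lemma \ref{covers}, together with Lemma \ref{isom} applied over the base $H$.

\begin{lem}\label{covers}
The functor of pairs $(\sigma:S\to\GNb,\ \nu:\tS\simeq\sigma^*\GTb)$ is
represented by a scheme $H$ that is smooth, separated and surjective
over $X$.
\end{lem}

\begin{proof}
The datum $\nu$ is an isomorphism of vector bundles that respects
multiplication and the action of $W$. So $H$ exists, and it is affine and
finitely presented over $X\times\GNb$.

Equivariant maps $\tS\to\tf$ are the $S$-points of the vector bundle
$(\tf\otimes p_*\cO_{\tX})^W$. The coordinates form an open subscheme $C$ of
this bundle, and $C\to X$ is surjective because $\tX$ is cameral. By
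Proposition \ref{structure}(b), a point of $H\times_{\GNb}\greg$ is a
coordinate together with a lift to $\greg$ of the induced map to $\tf/W$.
That is,
\[
H\times_{\GNb}\greg=C\times_{\tf/W}\greg .
\]
The left side is smooth and surjective over $H$. The right side is smooth
and surjective over $X$, by \ref{kostant}. Hence so is $H$.
\end{proof}

\begin{lem}\label{isom}
For triples $\Lambda$ and $\Lambda'$ on $\tX$, the functor
$\Isom(\Lambda,\Lambda')$ is represented by a scheme that is smooth,
separated and surjective over $X$.
\end{lem}

\begin{proof}
Let $\cP\to\tX$ be the $T$-bundle of isomorphisms $\psi:\cL\to\cL'$. The
formula
\[
\psi^w=\gamma'(n)\circ(w^*\psi\otimes\on{id})\circ\gamma(n)^{-1}
\]
does not depend on the lift $n$ of $w$, and it makes $\cP$ equivariant under
$W$. A section of $\cP$ respects $\gamma$ exactly when it is invariant.

Define a unit $\epsilon_i$ on $D^{\alpha_i}_X$ by
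$\beta'_e(\psi\ell)=\epsilon_i\,\beta_e(\ell)$. By (1) it does not depend on
$e$. Conditions (2) and (3) give, respectively,
\begin{align}
\psi^{s_i}&=\psi\cdot\ca_i(\epsilon_i)^{-1}
 &&\text{on }D^{\alpha_i}_X,\label{eps1}\\
\epsilon_i&=w^*\epsilon_j
 &&\text{if $\psi$ is invariant and }w\alpha_i=\alpha_j.\label{eps2}
\end{align}
If $\psi$ is invariant, applying $\alpha_i$ to \eqref{eps1} gives
$\epsilon_i^2=1$. So $\epsilon_i$ is then locally constant, with values
$\pm1$.

\smallskip\noindent{\bf Step 1. Smoothness.}
We use two standard facts. Weil restriction along a finite locally free map
takes smooth affine schemes to smooth affine schemes \cite[\S7.6]{BLR}. The
fixed scheme of a finite group of invertible order, acting on a smooth
separated $X$-scheme, is a closed subscheme smooth over $X$ \cite[\S3]{E}.
Together they show that the invariant sections of $\cP$ form a smooth affine
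$X$-scheme $P$. The locus $\epsilon_i=-1$ is closed in $D^{\alpha_i}_P$,
which is finite over $P$, so its image in $P$ is closed. The functor
$\Isom(\Lambda,\Lambda')$ is the open complement of these images.

\smallskip\noindent{\bf Step 2. Surjectivity.}
We may assume that $X=\on{Spec}K$ with $K$ algebraically closed. A
coordinate identifies the points of $\tX$ with one $W$-orbit in $\tf(K)$.
Some $\QQ$-linear form $K\to\QQ$ maps this orbit injectively to the rational
points of $\tf$. Let $y$ be the point with dominant image, and let
$J=\{j\in I:y\in D^{\alpha_j}_X\}$. Then the stabilizer of $y$ is
$W_J=\langle s_j:j\in J\rangle$, and each root vanishing at $y$ is
$W_J$-conjugate to some $\alpha_j$ with $j\in J$.

The map $(\alpha_j)_{j\in J}:T\to\GG_m^J$ is surjective. So there is a point
of $\cP$ over $y$ with $\epsilon_j(y)=1$ for all $j\in J$. By \eqref{eps1}
it is fixed by $W_J$. Its translates therefore form an invariant section of
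$\cP$ over $\tX_{red}$.

The extensions of this section to $\tX$ form a nonempty affine space under
the kernel of $T(\tX)\to T(\tX_{red})$. The exponential identifies this
kernel with a $\QQ$-vector space, and $W$ acts by affine maps. The barycenter
of an orbit is an invariant extension $\psi$.

Finally, let $z$ be a point of $D^{\alpha_i}_X$, and choose $w$ with $wz=y$.
The root $w\alpha_i$ vanishes at $y$. After multiplying $w$ on the left by
an element of $W_J$, we have $w\alpha_i=\alpha_j$ with $j\in J$. By
\eqref{eps2}, $\epsilon_i(z)=\epsilon_j(y)=1$. Hence every $\epsilon_i$
equals $1$, and $\psi$ is an isomorphism of triples.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{final}

\subsection{Proof of Proposition \ref{propC}}
Put $M=\Fr(\Lcan)$. It has two maps $\sigma_1,\sigma_2$ to $\GNb$, namely
the structure map and the map that is part of the frame. Its cameral cover
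$\tM$ has corresponding maps $y_1,y_2$ to $\GTb$, and it carries an
isomorphism of triples $\psi:y_1^*\Lcan\to y_2^*\Lcan$. The wall
$D^\alpha_M$ is the preimage of $D^\alpha$ under either map.

By Proposition \ref{propB}, the maps $\sigma_1$ and $y_1$ are smooth. So $M$
and $\tM$ are smooth, and the walls of $\tM$ are smooth divisors, any two of
which meet in codimension at least two. Let $\tM^0$ be the complement of the
walls.

\smallskip\noindent{\bf Step 1. Away from the walls.}
At a point of $\tM^0$, the fibers of $y_1^*\cL$ and $y_2^*\cL$ are cosets of
$T$ in $G$. A $T$-equivariant map between two such cosets is left
multiplication by a unique element of $G$. Thus $\psi$ defines a morphism
\[
h:\tM^0\to G,\qquad h=k(\psi\ell)\,k(\ell)^{-1},
\]
where $\ell$ is any local section of $y_1^*\cL$. Since $\psi$ respects
$\gamma$, formula \eqref{gamma} shows that $h$ is $W$-invariant.

\smallskip\noindent{\bf Step 2. The poles cancel.}
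Take a point of $D^{\alpha_i}_M$ that lies on no other wall, and a section
$\ell$ near it. Pull Lemma \ref{local}(c) back by $y_1$ and by $y_2$, and
use \eqref{torus} to pass to the sections $\ell$ and $\psi\ell$. We obtain
\[
k(\ell)=g_1\exp(q_1f_e),\qquad k(\psi\ell)=g_2\exp(q_2f_e).
\]
Here $g_1$ and $g_2$ have no poles, and $q_1$ and $q_2$ are sections of
$\cO(D^{\alpha_i}_M)$ with polar parts $\beta_e(\ell)$ and
$\beta_e(\psi\ell)$. These polar parts agree, because $\psi$ respects
$\beta$. Therefore
\[
h=g_2\exp\big((q_2-q_1)f_e\big)\,g_1^{-1}
\]
has no pole at our point.

\smallskip\noindent{\bf Step 3. Conclusion.}
Every wall is a $W$-translate of a simple one, so $h$ is defined outside a
closed subset of codimension at least two. Since $\tM$ is smooth and $G$ is
affine, $h$ extends to $\tM$. Being $W$-invariant, it descends to a morphism
$h:M\to G$.

Over $G/N$, Step 1 says that $\psi$ is left multiplication by $h$, and hence
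so are the maps on covers and on centralizers that it lifts. Thus
$(h,\sigma_1):M\to G\times\GNb$ and $\iota$ are mutually inverse over $G/N$.
Both schemes are reduced and separated, and in both the part over $G/N$ is
dense. So the two maps are mutually inverse everywhere. \qed

\subsection{Proof of Theorem \ref{second}}
By Proposition \ref{propB}, every triple has a frame \'etale locally. A
frame $(\sigma,\nu,\psi)$ of $\Lambda$ is precisely an isomorphism of
$\Lambda$ with the image under $\Upsilon$ of the trivialized Higgs bundle
$(\sigma,\nu)$. So $\Upsilon$ is locally essentially surjective.

Full faithfulness is a local question, so consider two trivialized objects
$(\sigma_1,\nu_1)$ and $(\sigma_2,\nu_2)$ over $S$. An isomorphism between
them is a map $h:S\to G$ that carries $\sigma_1$ to $\sigma_2$ and induces
$\nu_2\nu_1^{-1}$ on the covers. An isomorphism between their triples is a
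$\psi$ such that $(\sigma_2,\nu_2\nu_1^{-1},\psi)$ is a frame of $\Lcan$
over $\sigma_1$. By Proposition \ref{propC}, the map $h\mapsto\psi$ is a
bijection.

A fully faithful, locally essentially surjective morphism of stacks is an
equivalence. Its inverse sends $\Lambda$ to the $G$-bundle $\Fr(\Lambda)$
with the map $\sigma$. \qed

\subsection{Proof of Corollary \ref{first}}
(a) An automorphism of the $T$-bundle of a triple is a map $\tau:\tS\to T$.
It respects $\gamma$ exactly when it is $W$-equivariant. It respects $\beta$
exactly when $\alpha_i(\tau)=1$ on $D^{\alpha_i}_S$ for all $i$, and by
equivariance the same then holds for all roots. So the automorphism sheaf of
every triple is $T_{\tX}$, compatibly with isomorphisms and pull-backs.
Triples exist locally by Lemma \ref{covers} and Proposition \ref{propA}, and
any two are locally isomorphic by Lemma \ref{isom}. Hence twisting by
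$T_{\tX}$-torsors acts simply transitively on $\Higgs'_{\tX}$. Now apply
Theorem \ref{second}.

(b) Let $\mathcal J\subset G\times\GNb$ be the group scheme of elements that
preserve $\af$ and act trivially on its cameral cover. By Proposition
\ref{propC} it equals $\Isom(\Lcan,\Lcan)$. So it represents $T_{\GTb}$, and
it is smooth over $\GNb$ by Lemma \ref{isom}. An element that centralizes
$\af$ fixes a local section of $\greg$ in $\af$, hence a coordinate, and so
lies in $\mathcal J$. Conversely, $\mathcal J$ centralizes $\af$ over $G/N$,
and by smoothness and density it does so everywhere. \qed

\end{document}
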